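\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[superscript]{cite}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def\dif{{\rm d}}
\def\ci{{\rm i}}
\def\cc{{\rm c.c.}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}
\title{On the Einstein-Maxwell solutions with an aligned Papapetrou field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify locally the Einstein-Maxwell solutions with cosmological constant that admit a Killing vector whose Papapetrou field is a non null eigenbivector of the Weyl tensor and is aligned with the (possibly vanishing) electromagnetic field. Neither the Petrov-Bel type nor the causal character of the Killing vector is restricted. There are four families. One has an isometry group of Bianchi type I or II, one consists of type I Israel-Wilson-Perj\'es metrics with generically a single Killing vector, and two are algebraically special and contain the Kerr-NUT metrics. As a consequence we characterize the Kerr-Newman-(anti) de Sitter metrics without assuming type D or any asymptotic behavior.
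\end{abstract}

\begin{center}
PACS: 04.20.Cv, 04.20.Jb
\end{center}

\section{Introduction}

The covariant derivative of a Killing vector $\xi$ is a 2-form, known as its Papapetrou field.\cite{pap,faso} For the stationary Killing vector of the Kerr metric, its self-dual part ${\cal F}$ is an eigenbivector of the self-dual Weyl tensor ${\cal W}$. Ferrando and S\'aez\cite{fsD} asked for all the vacuum solutions with this property. They also settled the case of the ${\cal D}$-metrics, charge and cosmological constant included: those with a Papapetrou field aligned with the Weyl principal bivector are the ones with a Killing-Yano tensor, which they call Kerr-NUT metrics.

The same authors\cite{fsI1,fsI2} solved the problem for type I vacuum metrics with $\Lambda=0$, which turn out to have at least three Killing vectors. Earlier, Mars\cite{mars2} had shown that the eigenbivector property singles out the Kerr metric among the stationary asymptotically flat vacuum solutions with non-zero mass.

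Later work has concentrated on a stronger condition, namely that ${\cal W}$ be proportional to the traceless part of ${\cal F}\otimes{\cal F}$.\cite{mars1} For a non null ${\cal F}$ this imposes type D or O from the start. Mars and Senovilla\cite{ms1,ms2} raise the eigenbivector problem for arbitrary $\Lambda$, and classify the solutions of the stronger condition. In the charged case one also requires the electromagnetic field to be aligned with ${\cal F}$.\cite{mars3} Conditions of this kind underlie the characterizations of the Kerr-Newman family by Wong\cite{wong} and Nozawa,\cite{nozawa} and the recent local classification by Chen and Wu,\cite{chenwu} where $\Lambda=0$ and $\xi$ is time-like.

Here we solve the eigenbivector problem itself, for every Petrov-Bel type, every $\Lambda$ and every causal character of $\xi$, with or without an aligned electromagnetic field (theorem \ref{T1}). We find four families. Two of them are given up to quadratures. The other two are given by the solutions of a system of ordinary differential equations and of an elliptic system on a surface, which we do not integrate in closed form. Many of the individual metrics are known, and we credit them below. What is new is that they all have the alignment property and that the list is complete. In particular, the theorem on three Killing vectors remains true with a cosmological constant but fails with charge. We also extend the result by Mars\cite{mars2} to non-zero charge and $\Lambda$, with a single 2-sphere taking the place of asymptotic flatness (theorem \ref{T2}).

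In Sec.~2 we fix the notation, and in Sec.~3 we reduce the field equations to an exterior system. This system is solved in Sec.~4 when no principal direction of ${\cal F}$ is a Debever direction, and in Sec.~5 when one of them is. Sec.~6 contains the classification, and Sec.~7 the characterization of the Kerr-Newman-(anti) de Sitter metrics.

\section{Notation and basic concepts}

We work on a smooth oriented space-time of signature $\{-,+,+,+\}$ and identify vectors with 1-forms. Juxtaposition of 1-forms denotes the symmetric product, a bar denotes complex conjugation, and $i(\xi)$ is the interior product. For 2-forms we put $(F,H)=\frac12F_{ab}H^{ab}$ and $({\cal R}F)_{ab}=\frac12R_{ab}{}^{cd}F_{cd}$. All the considerations before Sec.~7 are local.

\subsection{Self-dual frames}

A null tetrad, $g=2m\bar m-2kl$, defines the self-dual (SD) bivectors
$$
Z_+=k\wedge m,\qquad Z_-=\bar m\wedge l,\qquad Z_0=m\wedge\bar m-k\wedge l ,
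$$
whose non-zero products are $(Z_+,Z_-)=1$ and $(Z_0,Z_0)=-2$. The connection 1-forms $\alpha,\beta,\gamma$ are defined by
\begin{equation}\label{first}
\begin{gathered}
\nabla Z_+=\gamma\otimes Z_++\alpha\otimes Z_0,\qquad
\nabla Z_-=-\gamma\otimes Z_-+\beta\otimes Z_0,\\
\nabla Z_0=2\beta\otimes Z_++2\alpha\otimes Z_- ,
\end{gathered}
\end{equation}
and the second structure equations read
\begin{equation}\label{second}
\dif\alpha-\gamma\wedge\alpha={\cal R}Z_+,\quad
\dif\beta+\gamma\wedge\beta=-{\cal R}Z_-,\quad
\dif\gamma-2\alpha\wedge\beta=-{\cal R}Z_0 .
\end{equation}
With a suitable normalization of the SD electromagnetic field ${\cal M}$, the Einstein-Maxwell equations state that, for every SD bivector $Z$,
\begin{equation}\label{EM}
{\cal R}Z={\cal W}Z+\tfrac13\Lambda Z+\tfrac12(Z,{\cal M})\bar{\cal M},\qquad \dif{\cal M}=0 .
\end{equation}
If ${\cal M}=\varphi Z_0$, the Ricci eigenvalue is $\Lambda-|\varphi|^2$ on the plane $\langle k,l\rangle$ and $\Lambda+|\varphi|^2$ on the orthogonal plane.

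Given a vector field $\xi$, we write $\kappa=k(\xi)$, $\lambda=l(\xi)$, $\mu=m(\xi)$ and $N=g(\xi,\xi)=2|\mu|^2-2\kappa\lambda$. The 1-forms $\theta_A=i(\xi)Z_A$ are
\begin{equation}\label{theta}
\theta_+=\kappa m-\mu k,\quad \theta_-=\bar\mu l-\lambda\bar m,\quad
\theta_0=(\lambda k-\kappa l)+(\mu\bar m-\bar\mu m),
\end{equation}
and they satisfy
\begin{gather}
Ng=\xi^2-\theta_0^2+4\theta_+\theta_- ,\label{metric}\\
NZ_\pm=(\xi\mp\theta_0)\wedge\theta_\pm,\qquad
NZ_0=\xi\wedge\theta_0+2\theta_+\wedge\theta_- .\label{Z}
\end{gather}
This is a null version of a coframe used by Ferrando and S\'aez.\cite{fsI1} Conversely, if $N\neq0$, any complex 1-forms $\theta_A$ that annihilate $\xi$ and satisfy (\ref{metric}) come from a null tetrad of one of the two orientations. Indeed, two such triples differ by an element of $O(3,\mathbb C)$, the proper Lorentz transformations induce all of $SO(3,\mathbb C)$, and a change of orientation gives the other component.

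\subsection{Aligned Papapetrou fields}

For a Killing vector $\xi$ we write $\nabla\xi=\frac12\dif\xi={\cal F}+\bar{\cal F}$, with ${\cal F}$ self-dual. We call {\em aligned solution} a solution of (\ref{EM}) with a Killing vector such that, at every point,
\begin{equation}\label{aligned}
({\cal F},{\cal F})\neq0,\qquad {\cal W}{\cal F}\in\mathbb C\,{\cal F},\qquad {\cal M}\in\mathbb C\,{\cal F}.
\end{equation}
The case ${\cal M}=0$ is included.

In that case the eigenbivector condition is a restriction only for non null fields. Indeed, $\nabla_V\nabla\xi={\cal R}(\xi\wedge V)$ gives $\dif({\cal F},{\cal F})=2i(\xi){\cal R}{\cal F}$. Thus a null field ${\cal F}=Z_+$ has ${\cal R}{\cal F}=0$ where $N\neq0$. On an open set where $N=0$ we have $\Re\theta_+=-\frac14\dif N=0$, so $\xi$ is parallel to $k$, and the SD bivectors annihilated by $k$ are the multiples of $Z_+$.

\section{Metrics admitting an aligned Papapetrou field}

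In an aligned solution we can take a $\xi$-invariant tetrad such that ${\cal M}=\varphi Z_0$ and
\begin{equation}\label{dxi}
\dif\xi=2fZ_0+2\bar f\bar Z_0,\qquad f\neq0 .
\end{equation}
Contraction with $\xi$ gives
\begin{equation}\label{dN}
\dif N=-2f\theta_0-2\bar f\bar\theta_0 .
\end{equation}
From (\ref{dxi}) we also have ${\cal L}_\xi Z_\pm=\nabla_\xi Z_\pm\pm2fZ_\pm$, so the invariance of the tetrad implies
\begin{equation}\label{vert}
\alpha(\xi)=\beta(\xi)=0,\qquad\gamma(\xi)=-2f .
\end{equation}
Then $\dif\theta_A=-i(\xi)\dif Z_A$ and (\ref{first}) lead to
\begin{equation}\label{dtheta}
\begin{gathered}
\dif\theta_+=2fZ_++\gamma\wedge\theta_++\alpha\wedge\theta_0,\qquad
\dif\theta_-=-2fZ_--\gamma\wedge\theta_-+\beta\wedge\theta_0,\\
\dif\theta_0=2\beta\wedge\theta_++2\alpha\wedge\theta_- .
\end{gathered}
\end{equation}
If $N\neq0$, equations (\ref{vert}) and (\ref{dtheta}) determine $\alpha,\beta,\gamma$ uniquely. The difference of two solutions annihilates $\xi$, and it vanishes by the algebraic argument that proves the uniqueness of the Levi-Civita connection, applied to the three-dimensional metric $4\theta_+\theta_--\theta_0^2$.

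Since ${\cal W}$ is symmetric and traceless, (\ref{aligned}) and the first equation in (\ref{EM}) say that there are functions $\rho,x,y$ such that
\begin{equation}\label{curv}
\begin{gathered}
{\cal R}Z_+=2f(-\rho Z_++xZ_-),\qquad {\cal R}Z_-=2f(-\rho Z_-+yZ_+),\\
{\cal R}Z_0=aZ_0-|\varphi|^2\bar Z_0,\qquad a\equiv\Lambda+4\rho f .
\end{gathered}
\end{equation}
Here $x=0$ (respectively, $y=0$) means that $k$ (respectively, $l$) is a Debever direction, which is then a multiple one. Contracting (\ref{second}) with $\xi$ and using (\ref{vert}) we obtain
\begin{gather}
\alpha=-\rho\theta_++x\theta_-,\qquad \beta=-\rho\theta_-+y\theta_+,\label{ab}\\
2\dif f=-a\theta_0+|\varphi|^2\bar\theta_0 .\label{df}
\end{gather}
In particular, the last equation in (\ref{dtheta}) becomes $\dif\theta_0=0$.

The two brackets in the expression (\ref{theta}) of $\theta_0$ are real and imaginary, respectively, and they lie in complementary planes. Hence $\theta_0\wedge\bar\theta_0=0$ if, and only if, one of them vanishes, that is, $\xi$ lies in a principal plane of ${\cal F}$. Suppose that $N=0$ on an open set, where we may assume $\xi\neq0$. Then (\ref{dN}) gives $\theta_0\wedge\bar\theta_0=0$, and so $\xi$ is parallel to $k$ or to $l$, say to $k$. But then $\theta_+=0$, and (\ref{dtheta}) becomes $2fk\wedge m+x\lambda^2k\wedge\bar m=0$, in contradiction with $f\neq0$. Thus:

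\begin{lemma}\label{L1}
In an aligned solution $\theta_0$ is closed, and $N\neq0$ on an open dense set.
\end{lemma}

From now on we assume $N\neq0$. By (\ref{first}), (\ref{Z}) and (\ref{ab}), $\dif Z_0=2\rho\,\theta_0\wedge Z_0$. The Maxwell equations therefore take the form
\begin{equation}\label{max}
\dif\varphi=-2\rho\varphi\,\theta_0 ,
\end{equation}
and on a connected set $\varphi$ vanishes either nowhere or everywhere. In both cases $\dif\rho\wedge\theta_0=0$. In the first one this is the integrability condition of (\ref{max}). In the second one, (\ref{df}) and its exterior derivative show that $\dif f$ and $\dif a$ are multiples of $\theta_0$, and $\rho=(a-\Lambda)/4f$.

With (\ref{dtheta}), (\ref{curv}) and (\ref{ab}), the first two equations in (\ref{second}) become
\begin{align*}
(\dif x-2x\gamma+2\rho x\theta_0)\wedge\theta_--4fxZ_-&=[\dif\rho+(\rho^2+xy)\theta_0]\wedge\theta_+,\\
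(\dif y+2y\gamma+2\rho y\theta_0)\wedge\theta_++4fyZ_+&=[\dif\rho+(\rho^2+xy)\theta_0]\wedge\theta_- .
\end{align*}
The square bracket is a multiple of $\theta_0$, and the exterior product of the first equation with $\theta_-$ shows that it vanishes. Putting $t\equiv2f/N$, equations (\ref{second}) reduce to
\begin{gather}
\dif\rho=-(\rho^2+xy)\theta_0,\label{drho}\\
[\dif x+2x(\rho-t)\theta_0-2x(\gamma+t\xi)]\wedge\theta_-=0,\label{dx}\\
[\dif y+2y(\rho-t)\theta_0+2y(\gamma+t\xi)]\wedge\theta_+=0,\label{dy}\\
\dif\gamma-2\alpha\wedge\beta=-aZ_0+|\varphi|^2\bar Z_0 .\label{dgamma}
\end{gather}
Conversely, suppose that (\ref{dxi}) holds and that some 1-forms satisfy (\ref{vert}), (\ref{dtheta}) and (\ref{ab}). By uniqueness they are the connection forms, and then (\ref{drho})--(\ref{dgamma}) say that the curvature is (\ref{curv}). We have shown:

\begin{proposition}\label{P1}
A metric with a Killing vector $\xi$, $N\neq0$, is an aligned solution if, and only if, it has an invariant coframe {\rm(\ref{metric})} satisfying {\rm(\ref{dxi})}, and there are functions $\rho,x,y,\varphi$ and a 1-form $\gamma$, $\gamma(\xi)=-2f$, such that {\rm(\ref{dtheta})} and {\rm(\ref{max})--(\ref{dgamma})} hold, with $\alpha,\beta$ given by {\rm(\ref{ab})} and $a=\Lambda+4\rho f$.
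\end{proposition}

We are still free to rescale $\theta_\pm\to C^{\pm1}\theta_\pm$ with an invariant complex function $C$, which takes $(x,y)$ to $(C^2x,C^{-2}y)$. The exchange $k\leftrightarrow l$, $m\leftrightarrow\bar m$ interchanges the roles of $x$ and $y$.

\section{Solutions with $xy\neq0$}

We rescale so that $x=y$. If the differential of a function $\psi$ is a multiple of $\theta_0$, we write $\dif\psi=\psi'\theta_0$. Since $\theta_0$ is closed, $\psi'$ has the same property. By (\ref{drho}) this applies to $\rho$, and hence to $x$. The brackets in (\ref{dx}) and (\ref{dy}) are multiples of $\theta_-$ and $\theta_+$, respectively, and their sum is a multiple of $\theta_0$. So both vanish:
\begin{equation}\label{gen1}
\gamma=-t\xi,\qquad x'=2(t-\rho)x .
\end{equation}
In particular $\dif t=t'\theta_0$. In terms of $\eta=\xi/N$, equations (\ref{dtheta}) and (\ref{dxi}) become
\begin{gather}
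\dif(\theta_+\pm\theta_-)=(\rho-t\mp x)\,\theta_0\wedge(\theta_+\pm\theta_-),\label{gen2}\\
\dif\ln|N|=-t\theta_0+\cc,\qquad N\dif\eta=2t\,\theta_+\wedge\theta_-+\cc\label{gen3}
\end{gather}
On the other hand, (\ref{dN}) and (\ref{df}) give
\begin{equation}\label{dt}
\dif t=(t^2-a/N)\,\theta_0+(|t|^2+|\varphi|^2/N)\,\bar\theta_0 .
\end{equation}
Comparison with $\dif t=t'\theta_0$, together with (\ref{gen1}), yields:

\begin{lemma}\label{L2}
Where $xy\neq0$ we have $\dif(xy)=4(t-\rho)xy\,\theta_0$, and either $\theta_0\wedge\bar\theta_0=0$ or $|\varphi|^2=-N|t|^2$.
\end{lemma}

\subsection{The metrics of Bianchi types I and II}

Let $\theta_0\wedge\bar\theta_0=0$ on an open set. Then there is a real function $z$ such that $\theta_0=\dif z$ or $\theta_0=\ci\,\dif z$, and we put $\delta=1$ or $\delta=-1$, respectively. Now $\rho,x,t,N,\varphi$ are functions of $z$. By (\ref{gen2}), $\theta_+\pm\theta_-=A_\pm(z)\,\dif X_\pm$ for some complex functions $X_\pm$, and so
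$$
h\equiv g-N\eta^2+\delta\,\dif z^2/N=(A_+^2\dif X_+^2-A_-^2\dif X_-^2)/N .
$$
The forms $\dif X_\pm$ span the complexification of the real plane orthogonal to $\xi$ and $\dif z$. Hence $h$ is a family of real metrics, parametrized by $z$, on a real surface. All of them have the same Levi-Civita connection, the flat one that makes $\dif X_\pm$ parallel. In real affine coordinates $X^1,X^2$ of this connection, the components of $h$ depend only on $z$. By (\ref{gen3}), $\dif\eta$ is $\dif X^1\wedge\dif X^2$ times a function of $z$, which is a constant $2n$ because $\dif\eta$ is closed. Therefore $\xi=\partial_\tau$ and
\begin{equation}\label{F1}
g=N(z)\,(\dif\tau+2nX^1\dif X^2)^2-\delta\,\frac{\dif z^2}{N(z)}+h_{ij}(z)\,\dif X^i\dif X^j ,
\end{equation}
where $h$ is positive definite if $\delta=1$, while $h$ is Lorentzian and $N>0$ if $\delta=-1$.

Conversely, a metric (\ref{F1}) has an isometry group of Bianchi type I ($n=0$) or II ($n\neq0$), transitive on the hypersurfaces of constant $z$. Let $w=|\det h|^{1/2}$. The Papapetrou field of $\partial_\tau$ has SD part proportional to $\eta\wedge\dif z-\ci w\,\dif X^1\wedge\dif X^2$, which is $Z_0$ up to a constant phase. At its fixed points, the isometry $X^i\to-X^i$ preserves $Z_0$ and reverses $Z_\pm$. Hence $Z_0$ is a Weyl eigenbivector there, and everywhere by transitivity.

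It remains to impose (\ref{EM}). With a dot for $\dif/\dif z$, the Maxwell equations read $(w\varphi)\dot{}=-2\ci n\varphi$, so that $q\equiv w|\varphi|$ is an arbitrary constant. Let $B=wNh^{-1}\dot h$. The Ricci tensor is block diagonal in the coframe $(\eta,\dif z,\dif X^i)$, and the Gauss-Codazzi equations give, with $G$ the Einstein tensor,
\begin{gather*}
2\delta w\,R^\eta{}_\eta=(w\dot N)\dot{}+4n^2N/w,\qquad
2\delta w\,(R^i{}_j)=\dot B-(4n^2N/w)I,\\
4\delta w^2N\,G^z{}_z=4n^2N^2-w\dot N\Tr B-\det B .
\end{gather*}
The required values are $R^\eta{}_\eta=\Lambda-\delta q^2/w^2$, $(R^i{}_j)=(\Lambda+\delta q^2/w^2)I$ and $G^z{}_z=-\Lambda-\delta q^2/w^2$. Thus the Einstein equations are
\begin{equation}\label{F1eq}
\begin{gathered}
(w\dot N)\dot{}=2\delta\Lambda w-\frac{2q^2+4n^2N}{w},\qquad
\dot B=\Big(2\delta\Lambda w+\frac{2q^2+4n^2N}{w}\Big)I,\\
w\dot N\Tr B+\det B=4N(n^2N+\delta\Lambda w^2+q^2).
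\end{gathered}
\end{equation}
The last equation is preserved by the other two, so it only restricts the initial data. We can state:

\begin{proposition}\label{P2}
An aligned solution with $xy\neq0$ and $\theta_0\wedge\bar\theta_0=0$ is given by {\rm(\ref{F1})} and {\rm(\ref{F1eq})}. Every such metric is an aligned solution where $\dif\xi\neq0$.
\end{proposition}

\subsection{The exceptional charged metrics}

Now let $\theta_0=\dif s$ with $\dif s\wedge\dif\bar s\neq0$. Then $\rho,x,t,\varphi$ are holomorphic functions of $s$. By lemma \ref{L2}, $\varphi\neq0$ and $N=-|U|^{-2}$, where $U\equiv t/\varphi$. The first equation in (\ref{gen3}) gives $U'=tU$, and with (\ref{max}) we get $t'=t^2-2\rho t$. Since (\ref{dt}) says that $t'=t^2-2\rho t-\Lambda/N$, it follows that $\Lambda=0$.

Moreover, $\dif\gamma=t'\xi\wedge\theta_0-t^2NZ_0+|\varphi|^2\bar Z_0$, and (\ref{dgamma}) becomes
$$
t'(\xi\wedge\theta_0-NZ_0)=2(\rho^2-x^2)\,\theta_+\wedge\theta_- ,
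$$
that is, $x^2=(\rho-t)^2$. The rescaling with $C=\ci$ changes the sign of $x$, so we may take $x=\rho-t$. Then $x'=-2x^2$, and we fix the additive constant in $s$ by $2x=1/s$. Hence $U''=(t'+t^2)U=-U'/s$, and $U=c_1\ln s^2+c_2$ with $c_1\neq0$.

Equations (\ref{gen2}) give $\theta_++\theta_-=\ci\,\dif L_0$ and $\theta_+-\theta_-=s\,\dif\phi$ for some complex functions $L_0,\phi$. With $L_\pm=se^{\pm\ci\phi}$ we have
$$
g_E\equiv\xi^2-Ng=\dif s^2+s^2\dif\phi^2+\dif L_0^2=\dif L_+\dif L_-+\dif L_0^2 .
$$
The left side is a real Riemannian metric on the space of orbits of $\xi$. The right side shows that $\dif L_0$ and $\dif L_\pm$ are parallel. So $g_E$ is Euclidean and $L_0,L_\pm$ are complex affine functions. For the orientation $s\,\dif s\wedge\dif\phi\wedge\dif L_0$ we have $2\theta_+\wedge\theta_-=\ci*_E\dif s$, and (\ref{gen3}) leads to
\begin{equation}\label{F2}
\begin{gathered}
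g=-|U|^{-2}(\dif\tau+\omega)^2+|U|^2g_E,\qquad
\dif\omega=\ci*_E(U\dif\bar U-\bar U\dif U),\\
U=c_1\ln(L_+L_-)+c_2,\qquad c_1,c_2\in\mathbb C,\quad c_1\neq0 .
\end{gathered}
\end{equation}

Conversely, let $L_\pm$ be complex affine functions on Euclidean 3-space with null, linearly independent gradients. Then $U$ is harmonic, so $\omega$ exists. After absorbing a constant factor of $L_+$ in $c_2$, we can define $L_0,s,\phi$ and $\theta_A$ as above. We put $t=U'/U$, $\varphi=t/U$, $x=y=1/(2s)$, $\rho=t+x$ and $\gamma=-t\xi$. Since $t'=-t^2-2xt$, equations (\ref{max}), (\ref{drho}), (\ref{dgamma}) and (\ref{gen1})--(\ref{gen3}) hold with $\Lambda=0$, and proposition \ref{P1} applies.

By (\ref{curv}), the Weyl eigenvalues are $4f(t+x)$, $-2ft$ and $-2f(t+2x)$, and $t/x=4c_1/U$. They are distinct on a dense set, and their ratios determine $s$ locally. Hence any Killing vector preserves $s$ and $Z_0$, and therefore $\xi$, because $i(\xi)Z_0=\dif s$. It then projects onto a Killing vector of $g_E$ that preserves the polynomial $L_+L_-$. Each $L_\pm$ vanishes on a real straight line, since the real and imaginary parts of its gradient are independent. No non-zero Euclidean Killing vector is tangent to two non-parallel lines. Consequently:

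\begin{proposition}\label{P3}
An aligned solution with $xy\neq0$ and $\theta_0\wedge\bar\theta_0\neq0$ has $\Lambda=0$ and ${\cal M}\neq0$, and is given by {\rm(\ref{F2})}, where $L_\pm$ are complex affine functions with null, linearly independent gradients. Every such metric is an aligned solution, of type I on a dense set. If the lines $L_\pm=0$ have different directions, its only Killing vectors are the constant multiples of $\xi=\partial_\tau$.
\end{proposition}

\section{Solutions with $xy=0$}

We may suppose that $x=0$. Then $\dif\rho=-\rho^2\theta_0$, and on a connected set $\rho$ vanishes either nowhere ($\epsilon=1$) or everywhere ($\epsilon=0$). We write $\theta_0=\dif s$, $s=r+\ci p$, and define $\sigma$ and $w$ by
$$
\sigma=s=1/\rho\quad(\epsilon=1),\qquad\quad \sigma=1\quad(\epsilon=0),\qquad\quad w=|\sigma|^2 .
$$
In both cases $\dif\sigma=\rho\sigma\,\dif s$, and (\ref{max}) gives $\varphi=e/\sigma^2$ with $e$ a complex constant. Let $q=|e|$. Equation (\ref{df}) reads $2\dif(\sigma^2f)=-\Lambda\sigma^2\dif s+q^2\bar\sigma^{-2}\dif\bar s$, so that, with real constants $m_0,n_0$,
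$$
2f=-\frac{\Lambda s}{3}+\frac{m_0+\ci n_0}{s^2}-\frac{q^2}{s^2\bar s}\quad(\epsilon=1),\qquad
2f=-\Lambda s+q^2\bar s-m_0+\ci n_0\quad(\epsilon=0).
$$
Integrating (\ref{dN}), with a further real constant $c$, we obtain
\begin{equation}\label{N}
wN=T\equiv P(p)-Q(r),
\end{equation}
where
\begin{equation}\label{PQ}
\begin{array}{lll}
\epsilon=1:& P=-\frac13\Lambda p^4-cp^2+2n_0p,& Q=-\frac13\Lambda r^4+cr^2-2m_0r+q^2,\\[1mm]
\epsilon=0:& P=-(\Lambda+q^2)p^2+2n_0p,& Q=(q^2-\Lambda)r^2-2m_0r+c .
\end{array}
\end{equation}
Subscripts $r,p,s,\bar s$ on $w,N,f$ denote partial derivatives of these explicit expressions, whether or not $r$ and $p$ are independent on the space-time. We have $2f=-N_s$, $a=-2f_s$, $|\varphi|^2=2f_{\bar s}$ and $w_s=\rho w$, and hence
\begin{equation}\label{key}
4wf=Q'+\ci P'+2\rho T .
\end{equation}

In both cases below, $\theta_+$ will be proportional to the differential of a function $\zeta$. Let us see what remains of proposition \ref{P1} after rescaling to $\theta_+=\sigma\dif\zeta$. We choose any invariant function $j$ and put
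$$
\pi=\dif s-j\,\dif\zeta,\qquad \vartheta=(\xi-\dif s+2j\,\dif\zeta)/N,\qquad \chi=\sigma\theta_-,\qquad Y=\sigma^2y .
$$
Then $Z_+=\vartheta\wedge\theta_+$, and the first equation in (\ref{dtheta}) says that $\gamma=-2f\vartheta+(2\rho j+D)\dif\zeta$ for some function $D$. Using (\ref{key}), the second equation in (\ref{dtheta}), and equations (\ref{dgamma}) and (\ref{dy}), become respectively
\begin{gather}
\dif\chi=-\Big[\frac{Q'+\ci P'}{T}\,\pi+D\,\dif\zeta\Big]\wedge\chi+Y\dif\zeta\wedge\pi,\label{E1}\\
\begin{split}
2f\dif\vartheta+2f_s(Z_0-\vartheta\wedge\dif s)&+2f_{\bar s}(\bar Z_0-\vartheta\wedge\dif\bar s)\\
&+\dif\zeta\wedge[\dif(2\rho j+D)+2\rho^2\chi]=0,
\end{split}\label{E2}\\
\dif Y\wedge\dif\zeta=0 .\label{E3}
\end{gather}
These three equations and (\ref{dxi}) are thus necessary and sufficient.

\subsection{The case $g(\xi,k)\neq0$}

We boost the tetrad so that $\kappa=1$. From (\ref{theta}),
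$$
\theta_+=m-\mu k,\quad \dif r=\lambda k-l,\quad \ci\,\dif p=\mu\bar\theta_+-\bar\mu\theta_+,
$$
and so $Z_+=k\wedge\theta_+$ and $Z_0=\theta_+\wedge\bar\theta_++k\wedge\dif s$. With $\Gamma=\gamma+2fk+\rho\,\dif s$, equations (\ref{dtheta}) and (\ref{first}) give $\dif\theta_+=\Gamma\wedge\theta_+$ and $\dif Z_+=\Gamma\wedge Z_+$. Hence $\dif k\wedge\theta_+=0$, that is, $\dif k=\ci J\theta_+\wedge\bar\theta_+$ with $J$ real. Now $\dif Z_0=2\rho\,\dif s\wedge Z_0$ reads
$$
\Gamma+\bar\Gamma+\ci J\dif r\equiv2\rho\,\dif r\pmod{\theta_+,\bar\theta_+},
$$
so $J=-w_p/w$ and $\Gamma+\bar\Gamma\equiv\dif\ln w$. The planes $\langle\xi,k\rangle$, on which $\theta_+$ vanishes, define a foliation, and it follows that $p$ and $h\equiv2\theta_+\bar\theta_+/w$ descend to its surface of leaves $S$. Let $\nu=\ci\theta_+\wedge\bar\theta_+/w$ be the area element of $h$, and let $\star$, $\Delta$ and $K$ be its Hodge operator ($\star\theta_+=-\ci\theta_+$), Laplacian and Gauss curvature. Then $\star\dif p=\bar\mu\theta_++\mu\bar\theta_+$, and $g=2m\bar m-2kl$ takes the form
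\begin{equation}\label{F3}
g=w\,h+2k\,(\dif r+\star\dif p)+Nk^2,\qquad k=\dif\tau+A,\qquad \dif A=-2\epsilon p\,\nu ,
\end{equation}
where $A$ is a 1-form on $S$ and $\xi=\partial_\tau$.

Let us now consider any metric (\ref{F3}), with $N$ given by (\ref{N}). We write $h=2E\,\dif\zeta\dif\bar\zeta$ and take $j=\ci p_\zeta$. Since $\xi=Nk+\dif s-2j\,\dif\zeta$, equations (\ref{metric}) and (\ref{Z}) give
$$
\vartheta=k,\quad \pi=\dif r+\ci p_{\bar\zeta}\dif\bar\zeta,\quad
\chi=\tfrac12TE\,\dif\bar\zeta+j\pi,\quad Z_0=k\wedge\dif s+wE\,\dif\zeta\wedge\dif\bar\zeta .
$$
The two sides of (\ref{dxi}) are $\dif N\wedge k+(\Delta p-w_pN)\nu$ and $\dif N\wedge k+wN_p\nu$. So (\ref{dxi}) means that $\Delta p=P'$, that is, $p_{\zeta\bar\zeta}=\frac12EP'$. Under this condition,
$$
\dif\chi=-\tfrac12E(Q'+\ci P')\,\pi\wedge\dif\bar\zeta+\tfrac12TE_\zeta\,\dif\zeta\wedge\dif\bar\zeta+\ci p_{\zeta\zeta}\,\dif\zeta\wedge\pi ,
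$$
and (\ref{E1}) holds if, and only if,
\begin{equation}\label{Y3}
D=-E_\zeta/E,\qquad Y=\ci\,(p_{\zeta\zeta}-E_\zeta p_\zeta/E).
\end{equation}
In (\ref{E2}) the terms in $\dif\zeta\wedge\pi$ cancel. Since $D_{\bar\zeta}=KE$, what is left is
$$
-2\ci(wf)_p+\ci\rho P'+\rho^2T+K=0 .
$$
By (\ref{key}), $4(wf)_p=\ci P''+2\rho P'-2\ci\rho^2T$, so this equation is $2K+P''=0$. Finally, $Y_{\bar\zeta}=\frac{\ci}{2}Ep_\zeta(P''+2K)$, and (\ref{E3}) follows. We have proved:

\begin{proposition}\label{P4}
The aligned solutions with $x=0$ and $g(\xi,k)\neq0$ are the metrics {\rm(\ref{F3})} with $f\neq0$, where $N$ is given by {\rm(\ref{N})} and {\rm(\ref{PQ})}, and the metric $h$ and the function $p$ on $S$ satisfy
\begin{equation}\label{F3eq}
\Delta p=P'(p),\qquad K=-\tfrac12P''(p).
\end{equation}
The quadratic differential $Y\dif\zeta^2$ is holomorphic, and it vanishes if, and only if, the traceless Hessian of $p$ vanishes.
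\end{proposition}

\subsection{The case $g(\xi,k)=0$}

Now $N=2|\mu|^2>0$, and we rotate $m$ so that $\mu$ is real. We have $\theta_+=-\mu k$, and (\ref{dtheta}) gives $\theta_+\wedge\dif\theta_+=0$. So $k=\dif u$ after a boost. By (\ref{theta}), $\dif r=\lambda\,\dif u$, that is, $r=r(u)$ and $\lambda=\dot r$, where the dot now stands for $\dif/\dif u$. Let us put $\eta=(\xi+\dif r)/N$ and $\Omega=\dif u\wedge(\lambda\eta-l)$. Since $N\eta=\mu(m+\bar m)$ and $\ci\,\dif p=\mu(\bar m-m)$, we have
$$
2m\bar m=N\eta^2+\dif p^2/N,\qquad Z_0=\eta\wedge\dif s+\Omega ,
$$
and (\ref{dxi}) is equivalent to $N\dif\eta=-N_r\Omega$. Then $\dif Z_0=2\rho\,\dif s\wedge Z_0$ reads
$$
\dif\Omega=\ci\,(2\rho+N_r/N)\,\dif p\wedge\Omega .
$$
The imaginary part of this equation gives $(wN)_r=0$, that is, $Q'(r)=0$. The real part gives $\dif(\Omega/w)=0$. Hence $\lambda\eta-l=w(\dif v+H\dif u)$ for some invariant functions $v$ and $H$, and $\dif\eta=w_r\,\dif u\wedge\dif v$. Therefore $\xi=\partial_\tau$ and
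\begin{equation}\label{F4}
\begin{gathered}
g=N\eta^2-2\eta\,\dif r+\frac{\dif p^2}{N}+2w\,\dif u\,(\dif v+H\dif u),\\
\eta=\dif\tau-2\epsilon rv\,\dif u,\qquad r=r(u),\qquad Q'(r(u))=0 .
\end{gathered}
\end{equation}

Let us now consider any metric (\ref{F4}), with $N>0$ given by (\ref{N}) and $H=H(u,v,p)$. Then $T$ depends only on $p$, and $\lambda Q''(r)=0$. Taking $\zeta=u$ and $j=\lambda$, we get from (\ref{metric}) and (\ref{Z})
\begin{gather*}
\vartheta=\eta-\ci\,\dif p/N,\qquad \pi=\ci\,\dif p,\qquad 2\chi=T(\dif v+H\dif u)+\ci\lambda\,\dif p,\\
Z_0-\vartheta\wedge\dif s=\bar Z_0-\vartheta\wedge\dif\bar s=\dif u\wedge(w\,\dif v-\ci\lambda\,\dif p/N).
\end{gather*}
Equation (\ref{dxi}) holds by construction, and (\ref{E1}) holds if, and only if,
$$
D=H_v,\qquad 2Y=\dot\lambda+\lambda H_v+\ci\,TH_p .
$$
Equation (\ref{E2}) becomes
$$
\dif u\wedge\big[2(wf)_r\dif v-2\ci\lambda(f/N)_r\dif p+\dif(2\rho\lambda+H_v)+\rho^2(T\dif v+\ci\lambda\,\dif p)\big]=0 .
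$$
By (\ref{key}) and $Q'(r)=0$, we have $4(wf)_r=Q''-2\rho^2T$ and $2\lambda(f/N)_r=-\lambda\rho^2$. So this equation says that $H_{vv}=-\frac12Q''$ and $H_{vp}=0$. Then $\lambda H_v$ depends only on $u$, and (\ref{E3}) says that the same is true of $TH_p$. Thus:

\begin{proposition}\label{P5}
The aligned solutions with $x=0$ and $g(\xi,k)=0$ are the metrics {\rm(\ref{F4})} with $f\neq0$, where $N>0$ is given by {\rm(\ref{N})} and {\rm(\ref{PQ})}, and
\begin{equation}\label{F4eq}
H=-\tfrac14Q''(r)\,v^2+b_1(u)\,v+b_2(u)+b_3(u)\int\frac{\dif p}{P(p)-Q(r)},
\end{equation}
with arbitrary real functions $b_i$. Moreover, $2Y=\ddot r+b_1\dot r+\ci b_3$.
\end{proposition}

Note that $r$ is a constant unless the polynomial $Q$ is constant, in which case $r(u)$ is arbitrary.

\section{Classifying the aligned solutions}

By lemma \ref{L1}, every point of an open dense set has a neighborhood where $N\neq0$ and where each of $x$, $y$, $\kappa$, $\lambda$ and $\theta_0\wedge\bar\theta_0$ vanishes either nowhere or identically. One of propositions \ref{P2}--\ref{P5} applies there, after exchanging $k$ and $l$ if necessary. This gives our main result:

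\begin{theorem}\label{T1}
Consider an Einstein-Maxwell solution, with any cosmological constant, and a Killing vector $\xi$ whose SD Papapetrou field ${\cal F}$ is a non null eigenbivector of the Weyl tensor. Suppose that the SD electromagnetic field is a (possibly zero) multiple of ${\cal F}$. Then, near every point of an open dense set, $\xi=\partial_\tau$ and the metric belongs to one of the following families:

(i) The metrics {\rm(\ref{F1})} subject to {\rm(\ref{F1eq})}.

(ii) The metrics {\rm(\ref{F2})}, for which $\Lambda=0$ and ${\cal M}\neq0$.

(iii) The metrics {\rm(\ref{F3})} subject to {\rm(\ref{F3eq})}.

(iv) The metrics {\rm(\ref{F4})} with $H$ given by {\rm(\ref{F4eq})}.

\noindent In (iii) and (iv), $w=r^2+p^2$ if $\epsilon=1$, $w=1$ if $\epsilon=0$, and $N$ is given by {\rm(\ref{N})} and {\rm(\ref{PQ})}. Conversely, all these metrics satisfy the hypotheses wherever $N\neq0$ and $\dif\xi\neq0$.
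\end{theorem}

Families (i), (iii) and (iv) with $q=0$ answer the question by Ferrando and S\'aez\cite{fsD} and its version with $\Lambda$.\cite{ms1}

In (iii) and (iv) the repeated Weyl eigenvalue is $\Psi=-2\rho f-\Lambda/3$, which equals $(q^2/\bar s-m_0-\ci n_0)/s^3$ if $\epsilon=1$ and $-\Lambda/3$ if $\epsilon=0$. Where $\Psi\neq0$ the type is II if $Y\neq0$ and D if $Y=0$. Where $\Psi=0$ it is N or O, respectively. Solutions of (\ref{F3eq}) with $Y\neq0$ exist for all values of the constants. Indeed, if $p$ and $E$ depend only on $\Re\zeta$, the system consists of two ordinary second order equations, and $Y=\ci(\frac12EP'-E_\zeta p_\zeta/E)$ does not vanish for generic initial data.

The eigenbivectors of a type I Weyl tensor are non null, and type I occurs only in (i) and (ii). With proposition \ref{P3} we obtain:

\begin{corollary}
A type I Einstein space-time, with any $\Lambda$, in which a Papapetrou field is a Weyl eigenbivector admits, near every point of an open dense set, a Killing algebra of Bianchi type I or II. The same holds for the charged type I aligned solutions if $\Lambda\neq0$. It fails for the charged ones if $\Lambda=0$, and all the exceptions belong to family (ii).
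\end{corollary}

The earlier type D results\cite{fsD,ms1,chenwu} concern the subcase $x=y=0$. There (\ref{first}) and (\ref{ab}) give
$$
\nabla(\sigma Z_0)=\epsilon\,(\theta_0\otimes Z_0-2\theta_-\otimes Z_+-2\theta_+\otimes Z_-),
$$
that is, $\nabla_V\Re(\sigma Z_0)=\epsilon\,V\wedge\xi$. So $*\Re(\sigma Z_0)$ is a Killing-Yano tensor, and we recover that a ${\cal D}$-metric with a Papapetrou field aligned with its principal bivector is a Kerr-NUT metric.\cite{fsD}

Let us also locate other known metrics in the list. Family (i) contains the Kasner, Taub and Petrov vacuum solutions and the related ones identified by Ferrando and S\'aez.\cite{fsI2} Family (ii) lies in the class of Perj\'es\cite{perjes} and Israel and Wilson.\cite{iw} In family (iii), if $\epsilon\Lambda=0$ then $K$ is constant and the equation for $p$ is linear. For $\Lambda=0$, solutions of this kind with a free holomorphic function are classical.\cite{dks,kramer} For $\epsilon\Lambda\neq0$ the system is nonlinear, and with $q=0$ it selects a subclass of the diverging algebraically special Einstein metrics.\cite{zf,fr} Family (iv) consists of Kundt metrics, related to the known waves and gyratons on type D and product backgrounds.\cite{po,kzkp}

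\section{Solutions with a closed surface: the Kerr-Newman-(anti) de Sitter metrics}

The functional freedom in theorem \ref{T1} disappears under a weak global condition. Let us consider a connected aligned solution with $\xi$ time-like, so that $N$, $\kappa$ and $\lambda$ vanish nowhere. We call a surface {\em transverse} if at each of its points it is transverse to both planes $\langle\xi,k\rangle$ and $\langle\xi,l\rangle$. Suppose that $\Sigma$ is a closed connected transverse surface with non-zero Euler characteristic. Passing to a double cover if necessary, we can distinguish $k$ from $l$ globally.

First we show that $xy=0$. The tensor $y\theta_+^2$ does not depend on the scaling of the frame, and $\theta_+$ maps each tangent plane of $\Sigma$ isomorphically onto $\mathbb C$. If $y$ had no zero on $\Sigma$, the directions on which $y\theta_+^2$ is real and positive would form a line field on $\Sigma$, which is impossible. So the function $xy$ has a zero. The linear equation for $xy$ in lemma \ref{L2} holds where $xy\neq0$ and in the interior of the zero set, hence everywhere by continuity. Therefore $xy$ vanishes identically, and one of $x,y$ vanishes on an open set.

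Next we use the theorem of Aronszajn.\cite{aron} It states that, if ${\cal E}$ is a second order elliptic operator with smooth real coefficients on a connected domain, a smooth vector-valued function with $|{\cal E}y|\leq C(|y|+|\dif y|)$ that vanishes on an open set vanishes identically. By (\ref{dy}), $\dif y=y\varpi+y_1\theta_+$ for a smooth 1-form $\varpi$ and a function $y_1$. The exterior derivative of this equation shows that $\dif y_1\wedge\theta_+$ is locally bounded by $C(|y|+|\dif y|)$. Since $\theta_+$ is null, the same bound holds for $g(\theta_+,\dif y_1)$, and hence for
$$
\Box y=\nabla\cdot(y\varpi)+y_1\nabla\cdot\theta_++g(\theta_+,\dif y_1).
$$
On $\xi$-invariant functions $\Box$ is elliptic, because $\xi$ is time-like. Thus $y$ vanishes identically if it does so on an open set, and the same holds for $x$. After exchanging $k$ and $l$ if necessary, $x=0$ everywhere.

Now proposition \ref{P4} applies. By transversality, $h$ and the closed 1-form $\dif p=\Im\theta_0$ are globally defined on $\Sigma$. Let ${\cal H}$ be the traceless Hessian of $p$. The Ricci identity and (\ref{F3eq}) give
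$$
\nabla\cdot{\cal H}=\tfrac12\dif\Delta p+K\dif p=0,\qquad
\int_\Sigma|{\cal H}|^2\,\nu=-\int_\Sigma h(\nabla\cdot{\cal H},\dif p)\,\nu=0 .
$$
By (\ref{Y3}), $y=0$ near $\Sigma$, and therefore everywhere.

Finally, let $\Sigma$ be a sphere. If $\epsilon=0$, then $Z_0$ is parallel and the metric is locally a product of two surfaces of constant curvatures $\Lambda\mp q^2$, with $K=\Lambda+q^2>0$ by the Gauss-Bonnet theorem. If $\epsilon=1$, then $p=\Im(1/\rho)$ is globally defined, and $\dif k=-2p\,\nu$ gives $\int_\Sigma p\,\nu=0$. If $p$ is constant, it vanishes, $n_0=0$ and $c=K>0$, which is the Reissner-Nordstr\"om-(anti) de Sitter metric.

Otherwise, $\nabla\dif p=\frac12P'h$ implies that $|\dif p|^2=\tilde P\equiv P+b$ for a constant $b$, and that $\star\dif p$ is a Killing vector of the sphere. It generates a rotation, so $h=\dif p^2/\tilde P+\tilde P\dif\phi^2$ and $\nu=\dif p\wedge\dif\phi$, with $\phi$ periodic and $p$ running between two zeros of $\tilde P$. Since $\int_\Sigma p\,\nu=0$, these zeros are $\pm a_0$. Hence $n_0=0$ and
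$$
\tilde P=(a_0^2-p^2)(c_0+\tfrac13\Lambda p^2),\qquad
\tilde Q\equiv Q+b=(r^2+a_0^2)(c_0-\tfrac13\Lambda r^2)-2m_0r+q^2 ,
$$
where $c_0>0$ because $\tilde P(0)>0$. A constant rescaling of $\xi$ makes $c_0=1$. With $k=\dif\tau-p^2\dif\phi$, the metric (\ref{F3}) becomes
$$
g=\frac{w}{\tilde P}\,\dif p^2+\frac{\tilde P}{w}\,(\dif\tau+r^2\dif\phi)^2-\frac{\tilde Q}{w}\,k^2+2k\,\dif r ,
$$
which is the Kerr-Newman-(anti) de Sitter metric.\cite{carter,kramer} We can state:

\begin{theorem}\label{T2}
Suppose that a connected aligned solution with $\xi$ time-like contains a closed connected transverse surface $\Sigma$ with non-zero Euler characteristic. Then ${\cal W}$ is everywhere a multiple of the traceless part of ${\cal F}\otimes{\cal F}$. If $\Sigma$ is a sphere, a neighborhood of $\Sigma$ is locally isometric either to a Kerr-Newman-(anti) de Sitter space-time or to a product of two surfaces of constant curvature.
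\end{theorem}

In a stationary asymptotically flat end with mass $M\neq0$, time coordinate $\tau$ and radial coordinate $R$, the metric tends to the Minkowski one, the curvature tends to zero, and $\nabla\xi=MR^{-2}\dif\tau\wedge\dif R+o(R^{-2})$. For large $R$, therefore, ${\cal F}$ is non null, its principal directions approach $\partial_\tau\pm\partial_R$, and the coordinate spheres are transverse. The decay of the curvature excludes the product case. This gives the charged version of the theorem by Mars:\cite{mars2}

\begin{corollary}
A stationary asymptotically flat Einstein-Maxwell end with non-zero mass, in which ${\cal F}$ is a Weyl eigenbivector and ${\cal M}$ is a multiple of ${\cal F}$, is locally isometric near infinity to a Kerr-Newman space-time.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{pap} A. Papapetrou, Ann. Inst. H. Poincar\'e A {\bf 4}, 83 (1966).
\bibitem{faso} F. Fayos and C. F. Sopuerta, Class. Quantum Grav. {\bf 16}, 2965 (1999), gr-qc/9907029.
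\bibitem{fsD} J. J. Ferrando and J. A. S\'aez, {\em On the invariant symmetries of the ${\cal D}$-metrics}, arXiv:0706.3301.
\bibitem{fsI1} J. J. Ferrando and J. A. S\'aez, {\em Vacuum type I spacetimes and aligned Papapetrou fields: symmetries}, gr-qc/0309124.
\bibitem{fsI2} J. J. Ferrando and J. A. S\'aez, J. Math. Phys. {\bf 47}, 112501 (2006), gr-qc/0310070.
\bibitem{mars2} M. Mars, Class. Quantum Grav. {\bf 17}, 3353 (2000), gr-qc/0004018.
\bibitem{mars1} M. Mars, Class. Quantum Grav. {\bf 16}, 2507 (1999).
\bibitem{ms1} M. Mars and J. M. M. Senovilla, {\em A spacetime characterization of the Kerr-NUT-(A)de Sitter and related metrics}, arXiv:1307.5018, Sec.~2.2.
\bibitem{ms2} M. Mars and J. M. M. Senovilla, {\em Spacetime characterizations of $\Lambda$-vacuum metrics with a null Killing 2-form}, arXiv:1604.07274.
\bibitem{mars3} M. Mars, {\em The Wahlquist-Newman solution}, gr-qc/0101021.
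\bibitem{wong} W. W. Wong, Ann. Henri Poincar\'e {\bf 10}, 453 (2009).
\bibitem{nozawa} M. Nozawa, Class. Quantum Grav. {\bf 38}, 155001 (2021).
\bibitem{chenwu} B.-L. Chen and R.-B. Wu, {\em An improved characterization of the Kerr-Newman metric}, arXiv:2612.38738.
\bibitem{perjes} Z. Perj\'es, Phys. Rev. Lett. {\bf 27}, 1668 (1971).
\bibitem{iw} W. Israel and G. A. Wilson, J. Math. Phys. {\bf 13}, 865 (1972).
\bibitem{dks} G. C. Debney, R. P. Kerr and A. Schild, J. Math. Phys. {\bf 10}, 1842 (1969).
\bibitem{kramer} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, {\em Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003).
\bibitem{zf} X. Zhang and D. Finley, {\em CR structures and twisting vacuum spacetimes with two Killing vectors and cosmological constant: type II and more special}, arXiv:1302.3275.
\bibitem{fr} G. Bernardi de Freitas and H. S. Reall, {\em Algebraically special solutions in AdS/CFT}, arXiv:1403.3537.
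\bibitem{po} J. Podolsk\'y and M. Ortaggio, Class. Quantum Grav. {\bf 20}, 1685 (2003).
\bibitem{kzkp} H. Kadlecov\'a, A. Zelnikov, P. Krtou\v s and J. Podolsk\'y, Phys. Rev. D {\bf 80}, 024004 (2009).
\bibitem{aron} N. Aronszajn, J. Math. Pures Appl. {\bf 36}, 235 (1957).
\bibitem{carter} B. Carter, Commun. Math. Phys. {\bf 10}, 280 (1968).
\end{thebibliography}

\end{document}
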